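\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem*{TheoA}{Theorem \ref{TheoAlg}}
\newtheorem*{TheoB}{Theorem \ref{TheoGorAlg}}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\soc}{{\rm soc}}
\newcommand{\Db}{D^b({\rm mod}\,A)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Non-stable components of derived categories]{The non-stable Auslander-Reiten components of a bounded derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

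\begin{abstract}
Let $A$ be any finite dimensional algebra over an algebraically closed field. We describe the components of the Auslander-Reiten quiver of $\Db$ in which some almost split triangle is missing. We prove that such a component is a predecessor closed subquiver of $\N\Delta$ or a successor closed subquiver of $\N^-\Delta$, for a strongly locally finite quiver $\Delta$. In particular, it has no oriented cycle. For Gorenstein algebras, we show that exactly two shapes occur: a single vertex, and a line which is infinite in both directions. Finally, we obtain corresponding results for projective schemes and for maximal Cohen-Macaulay modules over non-isolated Gorenstein singularities.
\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $k$. Let $A$ be a finite dimensional $k$-algebra, and let $\Db$ be the bounded derived category of finite dimensional $A$-modules. Its \emph{Auslander-Reiten quiver} has the isomorphism classes of indecomposable objects as vertices, with $\dim_k\rad(X,Y)/\rad^2(X,Y)$ arrows from $X$ to $Y$. An object is \emph{perfect} if it is isomorphic to a bounded complex of finitely generated projective modules, and has \emph{finite injective dimension} if it is isomorphic to a bounded complex of finitely generated injective modules. By a theorem of Happel \cite{Ha2}, an indecomposable object is the last term of an almost split triangle exactly when it is perfect, and the first term of one exactly when it has finite injective dimension. We call a connected component \emph{stable} if all its vertices have both properties. Non-stable components exist if and only if $A$ has infinite global dimension.

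\medskip

The problem of finding the shapes of the components goes back to Happel, who solved it for hereditary algebras; see \cite{Ha1}. A stable component is a stable translation quiver, so the structure theory initiated by Riedtmann \cite{Ri} is available for it; see \cite{Li, Sch, Wh}. That theory is built on meshes, and says nothing about an arrow which lies in no almost split triangle. Happel, Keller and Reiten \cite[Section 6]{HKR} began the study of such arrows and settled the self-injective case. Bautista and Souto Salorio \cite{BS} proved that there are no loops, for any algebra, and Bautista and Liu \cite{BL} found all the components when the radical of $A$ squares to zero. To our knowledge, the shape of the non-stable components has remained open in general, and even for Gorenstein algebras. This is the problem we address.

\medskip

A quiver $\Delta$ is \emph{strongly locally finite} if each vertex meets finitely many arrows and any two vertices are joined by finitely many paths. The quiver $\Z\Delta$ has vertices $(n,x)$ for $n\in\Z$ and $x\in\Delta_0$, and arrows $(n,x)\to(n,y)\to(n+1,x)$ for each arrow $x\to y$ of $\Delta$. We write $\N\Delta$ and $\N^-\Delta$ for the full subquivers given by $n\ge0$ and $n\le0$. Our first result needs no hypothesis on the algebra.

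\begin{TheoA}
Let $\Gamma$ be a non-stable component of the Auslander-Reiten quiver of $\Db$.
\begin{enumerate}[$(1)$]
\item If $\Gamma$ has non-perfect vertices, then they span a connected strongly locally finite quiver $\Delta$, and $\Gamma$ is a full predecessor closed subquiver of $\N\Delta$.
\item If $\Gamma$ has vertices of infinite injective dimension, then they span a connected strongly locally finite quiver $\Delta'$, and $\Gamma$ is a full successor closed subquiver of $\N^-\Delta'$.
\end{enumerate}
In particular, $\Gamma$ has no oriented cycle.
\end{TheoA}

The algebra $A$ is \emph{Gorenstein} if it has finite injective dimension as a left and as a right module. Self-injective, gentle and cluster-tilted algebras are examples. For this class, we get the exact list of shapes.

\begin{TheoB}
If $A$ is Gorenstein, then every non-stable component of the Auslander-Reiten quiver of $\Db$ is a single vertex or the quiver
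$$\cdots\to\circ\to\circ\to\circ\to\cdots$$
Both shapes occur among Gorenstein algebras.
\end{TheoB}

Without the Gorenstein hypothesis, $\Delta$ can have any number of parallel arrows; see Example \ref{ExamRad}. We do not determine which quivers $\Delta$ are realized in that case.

\medskip

The proofs have two main steps. First, we test the cone of an irreducible morphism against perfect complexes, and find that the morphism splits in the singularity category. Second, we use Serre duality to turn an irreducible morphism ending at an object into one starting at that object. This second step does the work of the missing almost split triangle. Both steps are formal, so we carry them out in a setting which also covers coherent sheaves on a projective scheme and maximal Cohen-Macaulay modules over a complete Gorenstein local ring.

\section{Basic facts and Serre pairs}

Let $R$ be a commutative noetherian complete local ring with maximal ideal $\m$ and residue field $k$. The reader who is only interested in algebras and schemes may take $R=k$. Let $J$ be the injective envelope of the $R$-module $k$ and let $D=\Hom_R(-,J)$. In Sections 2 to 4, $\T$ is an essentially small $R$-linear Krull-Schmidt triangulated category whose morphism modules are finitely generated. Thus $\End(X)$ is local with residue field $k$ when $X$ is indecomposable. The Auslander-Reiten quiver $\Gamma_\T$ is defined as in the introduction, and $a(X,Y)$ denotes its number of arrows from $X$ to $Y$.

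A morphism $f$ is \emph{irreducible} if it is not a section, not a retraction, and every factorization $f=\beta\alpha$ has $\alpha$ a section or $\beta$ a retraction. The following criterion is due to Bautista \cite{Ba}. We include a proof, to make clear that no almost split morphism is needed.

\begin{Lemma}[Bautista]\label{LemmaBautista}
Let $f:X\to Y$ be a morphism with $X\ne0$ and $Y$ indecomposable. Then $f$ is irreducible if and only if $f$ is radical and $f\iota\notin\rad^2(X',Y)$ for every section $\iota:X'\to X$ with $X'$ indecomposable. Consequently, for $r\ge1$, at least $r$ arrows end at $Y$ if and only if there is an irreducible morphism to $Y$ from a direct sum of $r$ indecomposable objects.
\end{Lemma}

\begin{proof}
Since $Y$ is indecomposable, a morphism to $Y$ is radical exactly when it is not a retraction. Let $f$ be irreducible, and write $X=X'\oplus X''$ and $f=(f\iota,f'')$. If $f\iota=\beta\alpha$ with $\alpha,\beta$ radical, then $f=(\beta,f'')(\alpha\oplus1)$, where $(\beta,f'')$ is radical and $\alpha\oplus1$ is not a section. This is impossible.

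Conversely, assume the condition. Being a radical morphism between non-zero objects, $f$ is not a section or a retraction. Let $f=\beta\alpha$ with $\beta$ radical. The category $\T/\rad$ is semisimple, and $\alpha$ is a section if and only if it is a monomorphism there. So if $\alpha$ is not a section, then $\alpha\iota$ is radical for some $\iota$ as in the statement, and $f\iota\in\rad^2(X',Y)$, a contradiction.

For the last assertion, decompose $X$ into indecomposable objects. The condition says that the components of $f$ with a given domain are linearly independent in $\rad/\rad^2$.
\end{proof}

We now isolate the properties of perfect complexes that we need.

\begin{Defn}
A \emph{Serre pair} in $\T$ consists of thick subcategories $\PP,\I$ and an $R$-linear equivalence $\nu:\PP\to\I$ satisfying the following conditions.
\begin{enumerate}[(S1)]
\item For $P\in\PP$ and $X\in\T$, the module $\Hom(P,X)$ has finite length, and there is a natural isomorphism $\Hom(X,\nu P)\cong D\Hom(P,X)$.
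\item For each non-zero morphism $h:X\to Y$, there is $p:P\to X$ with $P\in\PP$ and $hp\ne0$.
\end{enumerate}
\end{Defn}

Let $t:\Hom(P,\nu P)\to J$ correspond to the identity of $\nu P$. By naturality, (S1) says that
$$\Hom(X,\nu P)\times\Hom(P,X)\to J,\qquad(u,v)\mapsto t(uv),$$
is a perfect pairing between modules of finite length. In particular, a submodule of either side is the orthogonal of its orthogonal.

The notion is self-dual. Indeed, if $h:X\to Y$ is non-zero and $p$ is as in (S2), then some $u:Y\to\nu P$ satisfies $t(uhp)\ne0$, so that $uh\ne0$. Hence $(\I,\PP)$, with $\nu^{-1}$, is a Serre pair in $\T^{\rm op}$. We will use the duals of our statements freely.

\medskip

Until the end of Section 4, we fix a Serre pair and set $\tau P=(\nu P)[-1]$. A component of $\Gamma_\T$ is \emph{stable} if all its vertices are in $\PP\cap\I$. Recall that a triangle $X\to E\to Y\stackrel{\delta}{\to}X[1]$ is \emph{almost split} if $X,Y$ are indecomposable, $\delta\ne0$, and $\delta u=0$ for every radical morphism $u$ ending at $Y$. The next statement and its proof are essentially Happel's; see \cite{Ha1, Ha2}.

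\begin{Prop}[Happel]\label{PropHappel}
An indecomposable object $Y$ is the last term of an almost split triangle if and only if $Y\in\PP$. In this case, the first term is $\tau Y$ and $a(X,Y)=a(\tau Y,X)$ for every indecomposable $X$.
\end{Prop}

\begin{proof}
Let $\delta$ be the third morphism of an almost split triangle ending at $Y$. By (S2), we have $\delta p\ne0$ for some $p:P\to Y$ with $P\in\PP$. Then $p$ is a retraction and $Y\in\PP$.

Conversely, let $Y\in\PP$. Choose $\delta:Y\to\nu Y$ with $t(\delta)\ne0$ and $t(\delta r)=0$ for all $r\in\rad(Y,Y)$. If $u:W\to Y$ is radical, then $t(\delta uv)=0$ for every $v:Y\to W$, so $\delta u=0$. Thus $\delta$ gives an almost split triangle $\tau Y\to E\to Y\to\nu Y$. Both $a(X,Y)$ and $a(\tau Y,X)$ are the multiplicity of $X$ as a direct summand of $E$; see \cite[Section I.4]{Ha1}.
\end{proof}

Applying the formula twice, we get $a(X,Y)=a(\tau X,\tau Y)$ for indecomposable $X,Y\in\PP$.

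\section{Irreducible morphisms and their cones}

We begin with a triangulated form of a criterion of Auslander and Reiten \cite[Proposition 2.7]{AR}. Its two parts are dual.

\begin{Lemma}\label{LemmaWaist}
Let $B\stackrel{w}{\to}X\stackrel{f}{\to}Y\stackrel{g}{\to}C$ be a triangle, where $C=B[1]$, and suppose that $w\ne0$ and $g\ne0$. Each of the following conditions is equivalent to $f$ being irreducible.
\begin{enumerate}[$(1)$]
\item For every $u:W\to C$, either $u$ factors through $g$ or $g$ factors through $u$.
\item For every $v:B\to W$, either $v$ factors through $w$ or $w$ factors through $v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The hypothesis on $w$ and $g$ means that $f$ is not a section or a retraction. We treat (1), and set $h=-w[1]:C\to X[1]$.

Let $f$ be irreducible and let $u:W\to C$. Complete $hu$ to a triangle
$$X\stackrel{\alpha}{\longrightarrow}Y'\stackrel{g'}{\longrightarrow}W\stackrel{hu}{\longrightarrow}X[1].\eqno(*)$$
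There is $\beta:Y'\to Y$ with $\beta\alpha=f$ and $g\beta=ug'$. If $\alpha$ is a section, then $hu=0$ and $u$ factors through $g$. Otherwise $\beta s=1_Y$ for some $s$, and $g=ug's$.

Assume now (1), and let $f=\beta\alpha$ with $\alpha:X\to Y'$. Let $g':Y'\to W$ be a cone of $\alpha$. By the octahedral axiom, in the form of \cite[Lemma 1.4.3]{Ne}, there is $u:W\to C$ such that both $(*)$ and
$$Y'\xrightarrow{\binom{\beta}{g'}}Y\oplus W\xrightarrow{(g,\,-u)}C\longrightarrow Y'[1]$$
are triangles. If $u$ factors through $g$, then $hu=0$ and $\alpha$ is a section. If $g=us$, then $\binom{1}{s}:Y\to Y\oplus W$ is annihilated by $(g,-u)$. It therefore lifts to $Y'$, and $\beta$ is a retraction.
\end{proof}

We write $\T/\PP$ and $\T/\I$ for the Verdier quotients. Since $\PP$ is thick, an object vanishes in $\T/\PP$ if and only if it lies in $\PP$, and similarly for $\I$. The technique of testing an irreducible morphism against finite approximations of its cokernel is used by Paquette \cite[Proposition 3.1]{Pa} for locally finite dimensional modules. Truncations of complexes play a similar role in \cite{BS, HKR}.

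\begin{Prop}\label{PropSplit}
Let $f:X\to Y$ be an irreducible morphism in $\T$.
\begin{enumerate}[$(1)$]
\item $f$ is a retraction in $\T/\PP$. In particular, $X\in\PP$ implies $Y\in\PP$.
\item $f$ is a section in $\T/\I$. In particular, $Y\in\I$ implies $X\in\I$.
\item If $\PP=\I$, then $f$ is an isomorphism in $\T/\PP$, and its cone lies in $\PP$.
\end{enumerate}
\end{Prop}

\begin{proof}
Consider a triangle $X\stackrel{f}{\to}Y\stackrel{g}{\to}C\stackrel{h}{\to}X[1]$. As $f$ is not a section, $h\ne0$. By (S2), there is $p:P\to C$ with $P\in\PP$ and $hp\ne0$. Since $hg=0$, the morphism $p$ does not factor through $g$. By Lemma \ref{LemmaWaist}, $g$ factors through $p$. Hence $g$ vanishes in $\T/\PP$, and $f$ is a retraction there. This proves (1). Statement (2) is dual, and (3) follows from (1) and (2).
\end{proof}

The next proposition is the key step in the Gorenstein case. It produces a new irreducible morphism from a given one, although there may be no almost split triangle at any of the objects $X,Y,Z$.

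\begin{Prop}\label{PropContinue}
Let $Y$ be indecomposable and not in $\PP$. Let $f:X\to Y$ be an irreducible morphism whose cone $C$ lies in $\I$. Then there is an irreducible morphism $Y\to Z$ with cone $\tau^{-1}C$.
\end{Prop}

\begin{proof}
Write $C=\nu B$ with $B\in\PP$, and let $g:Y\to C$ be the morphism to the cone. As $g\ne0$, we have $g\notin g\,\rad(Y,Y)$. By (S1), there exists $w:B\to Y$ such that
$$t(gw)\ne0\qquad\text{and}\qquad t(grw)=0\ \text{ for all }r\in\rad(Y,Y).$$
Complete $w$ to a triangle $B\stackrel{w}{\to}Y\to Z\to B[1]$, and note that $B[1]\cong\tau^{-1}C$. We have $w\ne0$. Moreover, $w$ is not a section, because $Y$ is indecomposable and not in $\PP$. So $Z\to B[1]$ is non-zero. It remains to check condition (2) of Lemma \ref{LemmaWaist}. Let $v:B\to W$ be a morphism.

Suppose first that $t(gsv)=0$ for every $s:W\to Y$. We claim that $v$ lies in the submodule $\Hom(Y,W)w$ of $\Hom(B,W)$. Let $u:W\to C$ be orthogonal to this submodule. If $g=us'$ for some $s':Y\to W$, then $t(gw)=t(us'w)=0$, which is false. Since $f$ is irreducible, Lemma \ref{LemmaWaist}(1) then gives $u=gs$ for some $s:W\to Y$, and so $t(uv)=t(gsv)=0$. Thus $v$ is in the double orthogonal of $\Hom(Y,W)w$, which proves the claim.

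Suppose now that $t(gsv)\ne0$ for some $s:W\to Y$. We claim that $w$ lies in the submodule $\Hom(W,Y)v$ of $\Hom(B,Y)$. Let $u:Y\to C$ be orthogonal to this submodule. If $g=ur'$ for some $r'\in\End(Y)$, then $t(gsv)=t(ur'sv)=0$, which is false. So $g$ does not factor through $u$, and Lemma \ref{LemmaWaist}(1) gives $u=gr$ with $r\in\End(Y)$. The endomorphism $r$ is not invertible, as otherwise $g=ur^{-1}$. Hence $r$ is radical and $t(uw)=t(grw)=0$. The claim follows as before.

In the first case $v$ factors through $w$, and in the second $w$ factors through $v$. Therefore $Y\to Z$ is irreducible.
\end{proof}

\section{Non-stable components}

We first use Proposition \ref{PropSplit} to find a section in each non-stable component.

\begin{Theo}\label{TheoSection}
Let $\Gamma$ be a component of $\Gamma_\T$.
\begin{enumerate}[$(1)$]
\item Suppose that the full subquiver $\Delta$ of the vertices of $\Gamma$ outside $\PP$ is non-empty. Then $\Delta$ is connected, and $\tau^{-n}Y\mapsto(n,Y)$ identifies $\Gamma$ with a full predecessor closed subquiver of $\N\Delta$.
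\item Suppose that the full subquiver $\Delta'$ of the vertices of $\Gamma$ outside $\I$ is non-empty. Then $\Delta'$ is connected, and $\tau^nY\mapsto(-n,Y)$ identifies $\Gamma$ with a full successor closed subquiver of $\N^-\Delta'$.
\item If $R=k$ and $\Gamma$ is non-stable, then $\Gamma$ has no oriented cycle.
\end{enumerate}
\end{Theo}

\begin{proof}
We prove (1), since (2) is dual. Let $\Sigma$ be the set of vertices of $\Gamma_\T$ of the form $\tau^{-n}Y$ with $Y\in\Delta$ and $n\ge0$. Such a vertex is in $\PP$ if and only if $n\ge1$, so it determines $n$ and $Y$.

We show by induction on $n$ that the source of an arrow $X\to\tau^{-n}Y$ of $\Gamma$ lies in $\Sigma$. If $X\notin\PP$, then $X\in\Delta$. If $X\in\PP$, then $n\ge1$ by Proposition \ref{PropSplit}(1). Proposition \ref{PropHappel} gives arrows $\tau X\to\tau^{-(n-1)}Y\to X$, so $\tau X\in\Sigma$ by induction, and $X\in\Sigma$. Next, let $V\to Z$ be an arrow of $\Gamma$ with $V\in\Sigma$. Either $Z\in\Delta$, or there is an arrow $\tau Z\to V$, in which case $\tau Z\in\Sigma$ and $Z\in\Sigma$. Since $\Gamma$ is connected, all its vertices lie in $\Sigma$.

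Let $X,Y\in\Delta$ be such that $\tau^{-m}X$ and $\tau^{-n}Y$ are defined, and set $a=a(\tau^{-m}X,\tau^{-n}Y)$. By Proposition \ref{PropHappel},
$$a=a(\tau^{-(m-n)}X,Y)\ \text{ if }m\ge n,\qquad a=a(\tau^{-(n-m-1)}Y,X)\ \text{ if }m<n.$$
There is no arrow from a vertex in $\PP$ to a vertex of $\Delta$. Hence $a=a(X,Y)$ if $n=m$, $a=a(Y,X)$ if $n=m+1$, and $a=0$ otherwise. So $\Gamma$ is a full subquiver of $\N\Delta$. Projecting its walks to $\Delta$ shows that $\Delta$ is connected.

Now, let $U\to V$ be an arrow with $V\in\I$. Then $U\in\I$ by Proposition \ref{PropSplit}(2), and there is an arrow $\tau^{-1}U\to\tau^{-1}V$. By induction, $\tau^{-n}U$ is defined whenever $\tau^{-n}V$ is. An immediate predecessor in $\N\Delta$ of a vertex $(n,Y)$ of $\Gamma$ is either $(n,X)$ for an arrow $X\to Y$, or $(n-1,X)$ for an arrow $Y\to X$. We apply what precedes to $X\to Y$ in the first case, and to $X\to\tau^{-1}Y$ in the second. In both cases the predecessor lies in $\Gamma$.

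For (3), we may assume by duality that $\Delta$ is non-empty. The first coordinate is constant along an oriented cycle of $\N\Delta$, so it is enough to exclude an oriented cycle in $\Delta$. Such a cycle through $Y$ gives a composition $\varphi:Y\to Y$ of irreducible morphisms between indecomposable objects. As $\End(Y)$ is finite dimensional, $\varphi$ is nilpotent. But $\varphi$ is a retraction in $\T/\PP$ by Proposition \ref{PropSplit}(1). Hence $Y$ vanishes in $\T/\PP$, contrary to $Y\notin\PP$.
\end{proof}

When the two subcategories coincide, the shape is much more rigid.

\begin{Theo}\label{TheoLine}
Assume that $\PP=\I$, and let $\Gamma$ be a non-stable component of $\Gamma_\T$. Then no vertex of $\Gamma$ lies in $\PP$, all its vertices are isomorphic in $\T/\PP$, and $\Gamma$ is one of the following.
\begin{enumerate}[$(1)$]
\item A single vertex with no arrow.
\item The line $\cdots\to\circ\to\circ\to\circ\to\cdots$, infinite in both directions.
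\item An oriented cycle, possibly a loop. This does not occur if $R=k$.
\end{enumerate}
\end{Theo}

\begin{proof}
By Proposition \ref{PropSplit}(3), the vertices of $\Gamma$ are isomorphic in $\T/\PP$. One of them is outside $\PP$, hence all are. Let $Y$ be a vertex.

Suppose that two arrows end at $Y$. By Lemma \ref{LemmaBautista}, there is an irreducible morphism $F=(f_1,f_2):X_1\oplus X_2\to Y$ with $X_1,X_2$ indecomposable, and $f_1,f_2$ are irreducible. As in \cite[Section 5]{Pa}, we compare these three morphisms. All of them are invertible in $\T/\PP$. From the invertibility of $F$ and $f_1$, we see that $X_2$ vanishes in $\T/\PP$. From that of $f_2$, so does $Y$, a contradiction. Hence at most one arrow ends at $Y$. Dually, at most one arrow starts at $Y$.

Suppose that an arrow ends at $Y$. The cone of a corresponding irreducible morphism is in $\PP=\I$. By Proposition \ref{PropContinue}, there is an irreducible morphism $Y\to Z$, and $Z\ne0$ because this morphism is not a retraction. By the dual of Lemma \ref{LemmaBautista}, an arrow starts at $Y$. Dually, if an arrow starts at $Y$, then one ends at $Y$.

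Therefore, if $\Gamma$ has an arrow, each of its vertices is the source of exactly one arrow and the target of exactly one arrow. Being connected, $\Gamma$ is then as in (2) or (3). The last assertion is Theorem \ref{TheoSection}(3).
\end{proof}

\section{The category $\Db$}

In this section, $R=k$ and $\T=\Db$. Let $\PP$ consist of the perfect complexes and $\I$ of those of finite injective dimension. The Nakayama functor $\nu=D\Hom_A(-,A)$ induces an equivalence $\PP\to\I$ satisfying (S1); see \cite[Section I.4]{Ha1}. We have $\PP=\I$ if and only if $A$ is Gorenstein.

Represent an object $Y$ by a bounded above complex $(Y^j)$ of finitely generated projective modules. Let $p_n:P_n\to Y$ be the inclusion of the subcomplex given by the terms of degree at least $-n$. The cone of $p_n$ has cohomology only in degrees less than $-n$. So, for any fixed object $W$, the map
$$\Hom(p_n,W):\Hom(Y,W)\to\Hom(P_n,W)$$
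is bijective for large $n$. In particular, (S2) holds and we have a Serre pair.

To obtain the finiteness properties of $\Delta$, we use the following approximate almost split triangles. They are finite substitutes for the almost split triangles of unbounded complexes of injective modules constructed by Krause and Le \cite{KL}.

\begin{Lemma}\label{LemmaApprox}
Let $Y,W\in\T$ with $Y$ indecomposable.
\begin{enumerate}[$(1)$]
\item For large $n$, there is a triangle $E\stackrel{e}{\to}Y\to\nu P_n\to E[1]$ such that $e$ is not a retraction and every radical morphism $W\to Y$ factors through $e$.
\item There is a triangle $Y\stackrel{e}{\to}E\to P\to Y[1]$ with $P\in\PP$ such that $e$ is not a section and every radical morphism $Y\to W$ factors through $e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $n$ so large that $\Hom(p_n,W\oplus Y)$ is bijective, and let $\lambda:\End(Y)\to k$ be the residue map. By (S1), there is $\delta:Y\to\nu P_n$ with $t(\delta sp_n)=\lambda(s)$ for all $s\in\End(Y)$. Complete $\delta$ to a triangle as in (1). Since $\delta\ne0$, the morphism $e$ is not a retraction. Let $u:W\to Y$ be radical. Any $v:P_n\to W$ has the form $sp_n$ with $s:Y\to W$, and then $t(\delta uv)=\lambda(us)=0$. So $\delta u=0$, and $u$ factors through $e$. Statement (2) follows from (1) for $A^{\rm op}$ by the standard duality.
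\end{proof}

\begin{Prop}\label{PropLocFin}
The Auslander-Reiten quiver of $\Db$ is locally finite.
\end{Prop}

\begin{proof}
Suppose that at least $r\ge1$ arrows end at $Y$, and let $m$ be least with $H^m(Y)\ne0$. Lemma \ref{LemmaBautista} gives an irreducible morphism $X=X_1\oplus\cdots\oplus X_r\to Y$ whose components are all non-zero. Since $\Hom(X_i,Y)\ne0$, each $X_i$ has non-zero cohomology in some degree $j\ge m$. Apply Lemma \ref{LemmaApprox}(1) with $W=X$. The irreducible morphism factors through the non-retraction $e$, so $X$ is a direct summand of $E$. The long exact sequence of cohomology yields
$$r\le\sum_{j\ge m}\dim_kH^j(E)\le\sum_{j\ge m}\dim_kH^j(Y)+\sum_{j\ge m-1}\dim_k\nu Y^j.$$
The right hand side is finite and independent of $n$ and $X$. The arrows starting at $Y$ are treated dually.
\end{proof}

Let $[\PP]$ be the ideal of morphisms which factor through a perfect complex. The following is an analogue of the theorem of Igusa and Todorov \cite{IT} on sectional paths.

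\begin{Prop}\label{PropPaths}
Let $X_0\stackrel{f_1}{\to}X_1\to\cdots\stackrel{f_n}{\to}X_n$ be irreducible morphisms between non-perfect indecomposable objects. Then $f_n\cdots f_1\notin\rad^{n+1}+[\PP]$.
\end{Prop}

\begin{proof}
Since $X_0\notin\PP$, every morphism from $X_0$ to a perfect complex is radical. This settles the case $n=0$, where the composition is the identity. Let $n\ge1$, set $q=f_n\cdots f_2$, and suppose that
$$qf_1=ba+dc$$
with $a\in\rad(X_0,W)$, $b\in\rad^n(W,X_n)$, $c:X_0\to P'$, $d:P'\to X_n$ and $P'\in\PP$. Apply Lemma \ref{LemmaApprox}(2) to $X_0$ and $X_1\oplus W\oplus P'$. We get a non-section $e:X_0\to E$ with perfect cone, and factorizations $f_1=\pi e$, $a=a'e$ and $c=c'e$. Since $f_1$ is irreducible, $\pi\iota=1$ for some $\iota:X_1\to E$. Now $(q\pi-ba'-dc')e=0$, so $q\pi-ba'-dc'$ factors through the cone of $e$. Composing with $\iota$ gives $q\in\rad^n+[\PP]$, which contradicts the induction hypothesis.
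\end{proof}

We can now prove the results stated in the introduction.

\begin{Theo}\label{TheoAlg}
Let $\Gamma$ be a non-stable component of the Auslander-Reiten quiver of $\Db$.
\begin{enumerate}[$(1)$]
\item If $\Gamma$ has non-perfect vertices, then they span a connected strongly locally finite quiver $\Delta$, and $\Gamma$ is a full predecessor closed subquiver of $\N\Delta$.
\item If $\Gamma$ has vertices of infinite injective dimension, then they span a connected strongly locally finite quiver $\Delta'$, and $\Gamma$ is a full successor closed subquiver of $\N^-\Delta'$.
\end{enumerate}
In particular, $\Gamma$ has no oriented cycle.
\end{Theo}

\begin{proof}
In view of Theorem \ref{TheoSection}, Proposition \ref{PropLocFin} and duality, we only have to count the paths from $X$ to $Y$ in $\Delta$. If there is one of length $n$, then $\rad^n(X,Y)\ne\rad^{n+1}(X,Y)$ by Proposition \ref{PropPaths}. As $\Hom(X,Y)$ is finite dimensional, only finitely many lengths occur. By local finiteness, there are finitely many paths of each length.
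\end{proof}

\begin{Theo}\label{TheoGorAlg}
If $A$ is Gorenstein, then every non-stable component of the Auslander-Reiten quiver of $\Db$ is a single vertex or the quiver
$$\cdots\to\circ\to\circ\to\circ\to\cdots$$
Both shapes occur among Gorenstein algebras.
\end{Theo}

\begin{proof}
The first statement is Theorem \ref{TheoLine}. For the second, see Examples \ref{ExamRad} and \ref{ExamPoint}.
\end{proof}

The self-injective cases of these two examples go back to \cite{HKR}, and the first example also follows from \cite{BL}. We give direct arguments.

\begin{Exam}\label{ExamRad}
Let $A=k[x_1,\ldots,x_r]/(x_1,\ldots,x_r)^2$ with $r\ge1$, and let $S$ be the simple module, which is not perfect. We have a triangle $A\stackrel{w}{\to}S\stackrel{f}{\to}S^r[1]\to A[1]$ whose first and last morphisms are non-zero. Let $v:A\to W$ be a morphism. We represent $W$ by a minimal bounded below complex of injective modules, and $v$ by a cocycle $c\in W^0$. If $c\in\soc\,W^0$, then $v$ factors through $w$. Otherwise, as $W^0/\soc\,W^0$ is semisimple, there is a homomorphism $W^0\to S$ which vanishes on the socle and sends $c$ to $w(1)$. By minimality, the image of $W^{-1}\to W^0$ is a quotient of $W^{-1}/\soc\,W^{-1}$, so it lies in the socle. We thus get a chain map $W\to S$, and $w$ factors through $v$.

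By Lemma \ref{LemmaWaist}, $f$ is irreducible, and there are at least $r$ arrows from $S$ to $S[1]$. For $r=1$, the algebra is Gorenstein and the component of $S$ is
$$\cdots\to S[-1]\to S\to S[1]\to\cdots$$
For $r\ge2$, we see that the hypothesis of Theorem \ref{TheoGorAlg} cannot be dropped.
\end{Exam}

\begin{Exam}\label{ExamPoint}
Let $A=k[x]/(x^3)$, with simple module $S$. We claim that $S$ forms a component by itself. By Theorem \ref{TheoLine}, it is enough to show that there is no irreducible morphism $X\to S$ with $X$ indecomposable. Such an $X$ would be a direct summand of the object $E$ of Lemma \ref{LemmaApprox}(1), for all large $n$. Here $\nu P_n\cong P_n$, and $\Hom(S,\nu P_n)$ is one dimensional, spanned by the inclusion of the socle in degree $0$. Hence $E[1]$ is isomorphic to the complex
$$A\to\cdots\stackrel{x}{\longrightarrow}A\stackrel{x^2}{\longrightarrow}A\stackrel{x}{\longrightarrow}A/(x^2)$$
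in degrees $-n,\ldots,0$. Replacing the last term by its minimal injective resolution gives a minimal complex whose non-zero terms are copies of $A$, consecutive ones being joined by non-zero maps. So $E$ is indecomposable and $X\cong E$. But $H^{1-n}(E)\ne0$, which is impossible for $n$ large.
\end{Exam}

\section{Schemes and local rings}

We end with two applications of Section 4 outside finite dimensional algebras.

\begin{Cor}
Let $V$ be a projective scheme over $k$. In the Auslander-Reiten quiver of $D^b({\rm coh}\,V)$, a component containing a non-perfect complex has no oriented cycle, and is a full predecessor closed subquiver of $\N\Delta$, where $\Delta$ is spanned by its non-perfect vertices. If $V$ is Gorenstein, then the component is a single vertex or a line which is infinite in both directions.
\end{Cor}

\begin{proof}
The category is Hom-finite and Krull-Schmidt. Let $\PP$ be the category of perfect complexes and let $\omega^\bullet$ be the dualizing complex of $V$ over $k$. The functor $\nu=-\otimes^{\bf L}\omega^\bullet$ is fully faithful on $\PP$. Its essential image $\I$ is thick, since idempotents split in $\PP$. Condition (S1) is Grothendieck-Serre duality. Condition (S2) follows, as in Section 5, by truncating a bounded above resolution by vector bundles. If $V$ is Gorenstein, then $\omega^\bullet$ is invertible and $\I=\PP$. We conclude by Theorems \ref{TheoSection} and \ref{TheoLine}.
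\end{proof}

\begin{Cor}
Suppose that the complete local ring $R$ is Gorenstein, and let $\T$ be the stable category of maximal Cohen-Macaulay $R$-modules. A component of $\Gamma_\T$ containing a module which is not locally free on the punctured spectrum is a single vertex, a line which is infinite in both directions, or an oriented cycle.
\end{Cor}

\begin{proof}
Let $\PP=\I$ consist of the modules which are locally free on the punctured spectrum, and let $\nu=[d-1]$ with $d=\dim R$. For $P\in\PP$ and any $X\in\T$, the module $\Hom_\T(P,X)$ has finite length, and Auslander's duality gives a natural isomorphism $\Hom_\T(X,P[d-1])\cong D\Hom_\T(P,X)$; see \cite[Chapter 3]{Yo}. This is (S1).

For (S2), let $h:X\to Y$ be non-zero and let $x\in\m$. By Krull's intersection theorem, $h\notin x^n\Hom_\T(X,Y)$ for some $n$. In a triangle
$$X'\stackrel{p}{\longrightarrow}X\stackrel{x^n}{\longrightarrow}X\longrightarrow X'[1],$$
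we then have $hp\ne0$. Moreover, $X'$ is free at every prime which does not contain $x$, and at every prime where $X$ is free. Repeating this construction for each element of a finite generating set of $\m$, we reach $P\in\PP$ and a morphism $P\to X$ not annihilated by $h$. Now apply Theorem \ref{TheoLine}.
\end{proof}

Oriented cycles do appear in this last setting.

\begin{Exam}
Let $R=k[[x,y]]/(x^2)$. By \cite{BGS}, the indecomposable maximal Cohen-Macaulay modules are $Y=R/(x)$ and the ideals $(x,y^n)$ for $n\ge0$. The module $Y$ is not free at the prime $(x)$. Any homomorphism $Y\to(x,y^n)$ has image in $xR$, and any homomorphism $(x,y^n)\to Y$ vanishes on $xR$. Hence $\End_\T(Y)=k[[y]]$, with $\rad(Y,Y)=(y)$ and $\rad^2(Y,Y)=(y^2)$. The component of $Y$ is a loop, given by the multiplication by $y$.
\end{Exam}

\end{document}
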